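\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Mcal}{\mathcal{M}}

\begin{document}

\title{A short proof of the moment formula\\ for polynomial Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main moment formula of Abi Jaber, Cuchiero, Pelizzari, Pulido and Svaluto-Ferro: the moments of the lift of a polynomial Volterra process are continuous and form the only bounded solution of a linear system of integral equations. We keep the original hypotheses, so the kernel is matrix-valued and only locally square-integrable. The proof rests on one estimate: the operator of the system has norm at most $1/2$ once each factor in a moment is discounted at its own maturity. Applied to the difference of two solutions, this gives uniqueness. Applied to the stopped process, it shows that the moments are bounded. No separate a priori estimates are needed, and we use neither the Burkholder--Davis--Gundy inequality, nor resolvents, nor a Gronwall lemma, nor a fixed point theorem.
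\end{abstract}

\tableofcontents

\section{Introduction}

When a diffusion has an affine drift and a quadratic diffusion matrix, its moments up to any given order solve a closed linear ODE. This \emph{moment formula} underlies the theory of polynomial processes developed in \cite{CKT,FL}. Solutions of stochastic Volterra equations, such as the affine Volterra processes of \cite{ALP}, are in general neither Markovian nor semimartingales, so the classical derivation does not apply to them. A known remedy, used for instance in \cite{AE,VZ}, is to view the solution $X$ as the diagonal $X_t=g_t(t)$ of a family of semimartingales $g_\cdot(S)$ indexed by a maturity $S$. In this way Abi Jaber, Cuchiero, Pelizzari, Pulido and Svaluto-Ferro obtained the moment formula for \emph{polynomial Volterra processes} \cite[Theorem 3.3]{PVP}. It says that the mixed moments $m$ of $g$ are bounded and continuous, that they satisfy a linear integral equation $m=m_0+\Mcal m$, and that no other bounded function does.

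The proof in \cite{PVP} has four parts. First, the moments of $X$ are bounded in \cite[Proposition 2.1]{PVP} by the argument of \cite[Lemma 3.1]{ALP}. That argument combines stopping and the Burkholder--Davis--Gundy (BDG) inequality with the existence and sign of a resolvent and a Volterra--Gronwall inequality from \cite[Chapter 9]{GLS}. Second, another use of BDG transfers the bounds to $g$ \cite[Lemma 3.1]{PVP}. Third, It\^o's formula gives the equation. Fourth, uniqueness and continuity are deduced from a well-posedness theorem for a larger class of integral equations, proved by a fixed point argument \cite[Proposition A.1 and Corollary A.2]{PVP}. We know of no other proof of the full statement. The moment bounds in \cite[Lemma 1.2]{AKO} and \cite[Lemma A.1]{FGW} also build on \cite[Lemma 3.1]{ALP}. The recent work \cite{CHPP} addresses a related question: it iterates It\^o's formula to obtain convergent series for the moments of polynomial Volterra processes with fractional kernels.

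We keep the third part and show that \emph{the moment equation supplies its own a priori bound}. To see the mechanism, take $b=0$ and $a(x)=x^2$ in dimension one. The equation for the second moments is then
\[
m(t,T_1,T_2)=g_0(T_1)g_0(T_2)+\int_0^tK(T_1-r)K(T_2-r)\,m(r,r,r)\,dr .
\]
The function $e^{-\lambda(T_1+T_2)}m(t,T_1,T_2)$ solves an equation of the same form with kernel $e^{-\lambda s}K(s)$, whose $L^2$-norm is small for large $\lambda$. In general, this discounting gives a norm in which $\|\Mcal f\|\le\frac12\|f\|$, and uniqueness follows. Moreover, if the system is truncated at an even order, the even powers among its unknowns dominate all the absolute moments. Hence the moments $m^\tau$ of the stopped process satisfy
\[
\|m^\tau\|\le\|m_0\|+\tfrac12\|m^\tau\| .
\]
This inequality replaces the first two parts above. Continuity is then read off from It\^o's isometry, so no deterministic existence theory is needed either.

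Several ingredients are borrowed. The It\^o computation is that of \cite{PVP}. The scheme of stopping, estimating an even power and applying Fatou's lemma is classical; for polynomial Markov processes it appears, together with Gronwall's lemma, in the proof of \cite[Theorem 2.10]{CKT}. Exponentially weighted norms go back to \cite{Bielecki}, and exponential damping of a convolution kernel is a standard device, see \cite[Chapter 2]{GLS}. A contraction estimate with the weight $e^{-\lambda t}$ in the running time is used for uniqueness in \cite[Appendix A]{PVP}. Our contribution is to put the weight on the maturities, which makes the contraction immediate, and to obtain the moment bounds from that same contraction.

Section~\ref{sec:def} fixes the setting. In Section~\ref{sec:statement} we state the moment formula as Theorem~\ref{thm:main}. Section~\ref{sec:contraction} contains the contraction estimate, Section~\ref{sec:stopped} applies it to the stopped process, and Section~\ref{sec:proof} concludes the proof. From stochastic calculus we use only It\^o's product rule, It\^o's isometry and the supermartingale property of stochastic exponentials.

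\medskip
\textbf{Notation:} A \emph{word} is a finite, possibly empty, sequence $u=(u_1,\dots,u_k)$ in $\{1,\dots,d\}$. For $x\in\R^d$ we put $x^u=x_{u_1}\cdots x_{u_k}$. Empty products equal $1$ and empty sums equal $0$. The symbol $|\cdot|$ stands for the length of a word, the cardinality of a set, and the Euclidean norm of a vector or matrix. The standard basis of $\R^d$ is $e_1,\dots,e_d$.

\section{Definition of polynomial Volterra processes and of their lift}\label{sec:def}

We work under the hypotheses of \cite{PVP}. Let $W$ be a $d$-dimensional Brownian motion on a filtered probability space satisfying the usual conditions. Let $g_0\in C(\R_+,\R^d)$ and $K\in L^2_{\mathrm{loc}}(\R_+,\R^{d\times d})$. Let $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d}$ be continuous, with
\begin{equation}\label{eq:coeff}
b(x)=\sum_{|u|\le1}b_u\,x^u,\qquad a(x):=\sigma(x)\sigma(x)^\top=\sum_{|u|\le2}A_u\,x^u
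\end{equation}
for some $b_u\in\R^d$ and $A_u\in\R^{d\times d}$. A \emph{polynomial Volterra process} is a continuous adapted process $X$ such that, for each $t\ge0$, almost surely
\[
X_t=g_0(t)+\int_0^tK(t-r)\,dZ_r,\qquad\text{where}\quad dZ_r=b(X_r)\,dr+\sigma(X_r)\,dW_r .
\]
We fix such a process and a horizon $T\ge0$. No integrability of $X$ is assumed. The \emph{lift} of $X$ is
\begin{equation}\label{eq:lift}
g_t(S)=g_0(S)+\int_0^tK(S-r)\,dZ_r,\qquad 0\le t\le S\le T,
\end{equation}
and its coordinates are written $g_{i,t}(S)$. Since $X$ has locally bounded paths and $K\in L^2_{\mathrm{loc}}$, each $g_\cdot(S)$ is a continuous semimartingale on $[0,S]$. For each $t\le T$ we have $g_t(t)=X_t$ almost surely.

\section{Moments of the lift}\label{sec:moments}

\subsection{Statement of the moment formula}\label{sec:statement}

A \emph{list} of length $p\ge0$ is a sequence $z=((i_1,T_1),\dots,(i_p,T_p))$ in $\{1,\dots,d\}\times[0,T]$. We call $T_1,\dots,T_p$ its maturities. For $N\in\N$, let $\Dcal_N$ be the set of pairs $(t,z)$ such that $z$ has length $p\le N$, $t\in[0,T]$, and $t\le T_n$ for all $n$. It is a finite disjoint union of compact sets, one for each word $(i_1,\dots,i_p)$. On $\Dcal_N$ define
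\[
Y_t(z)=\prod_{n=1}^pg_{i_n,t}(T_n),\qquad m(t,z)=\E[Y_t(z)],\qquad m_0(t,z)=Y_0(z).
\]
The function $m_0$ is deterministic and bounded. That $m$ is well defined is part of the theorem. Taking all maturities equal to $t$ gives the moments of $X_t$.

Given a list $z$ of length $p$, we let $(I,u)$ range over the pairs consisting of a set $I\subseteq\{1,\dots,p\}$ with $|I|\in\{1,2\}$ and a word $u$ with $|u|\le|I|$. Write $z^I$ for $z$ with the entries at the positions in $I$ deleted. Write $z^{I,u}_r$ for $z^I$ with the entries $(u_1,r),\dots,(u_{|u|},r)$ placed in front. If $(t,z)\in\Dcal_N$ and $0\le r\le t$, then $(r,z_r^{I,u})\in\Dcal_N$. Set
\[
\kappa_r^{I,u}(z)=
\begin{cases}
e_{i_n}^\top K(T_n-r)\,b_u, & I=\{n\},\\[2pt]
e_{i_n}^\top K(T_n-r)\,A_u\,K(T_l-r)^\top e_{i_l}, & I=\{n,l\},\ n<l .
\end{cases}
\]
These functions of $r$ are integrable on $[0,t]$ by the Cauchy--Schwarz inequality.

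\begin{definition}
For a bounded function $f:\Dcal_N\to\R$, put
\begin{equation}\label{eq:M}
(\Mcal f)(t,z)=\sum_{(I,u)}\int_0^t\kappa_r^{I,u}(z)\,f(r,z_r^{I,u})\,dr,\qquad(t,z)\in\Dcal_N,
\end{equation}
provided that all the integrands are measurable in $r$. The vector space of such functions $f$ is denoted by $\Bcal_N$.
\end{definition}

\begin{theorem}[Moment formula, {\cite[Theorem 3.3]{PVP}}]\label{thm:main}
For every $N\in\N$, the function $m$ is well defined, bounded and continuous on $\Dcal_N$, and it is the unique solution $f\in\Bcal_N$ of
\begin{equation}\label{eq:main}
f=m_0+\Mcal f .
\end{equation}
\end{theorem}

\begin{remark}
Only the notation differs from \cite{PVP}. There, $b_\emptyset$ and $A_\emptyset$ are called $b_0$ and $A_0$, and $f(t,z)$ is written as a component $\mathbf f_{\pi(p,w)}(t,T_1,\dots,T_p)$ of a vector-valued function, with $w=(i_1,\dots,i_p)$. The five sums defining the operator $\Mcal_T^{(N)}$ of \cite{PVP} are, in order, the terms of \eqref{eq:M} with
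\[
(|I|,|u|)=(1,0),\ (1,1),\ (2,0),\ (2,1),\ (2,2).
\]
The solution space $\mathcal X_T^{(N)}$ of \cite{PVP} consists of the bounded functions that equal $1$ on the empty list, a normalization which \eqref{eq:main} already forces. As there, a competing solution need not be continuous or symmetric in the entries of $z$.
\end{remark}

\subsection{A contraction estimate by discounting the maturities}\label{sec:contraction}

For $\lambda\ge0$ and $f:\Dcal_N\to\R$, define
\[
\rho(z)=e^{-\lambda(T_1+\dots+T_p)},\qquad\|f\|=\sup_{(t,z)\in\Dcal_N}\rho(z)\,|f(t,z)| .
\]
Since $e^{-\lambda NT}\le\rho\le1$, this norm is equivalent to the supremum norm.

\begin{lemma}[Contraction]\label{lem:contraction}
There is $\lambda\ge0$, depending only on $N$, $T$, $K$ and the coefficients in \eqref{eq:coeff}, such that $\|\Mcal f\|\le\frac12\|f\|$ for all $f\in\Bcal_N$.
\end{lemma}

\begin{proof}
Passing from $z$ to $z_r^{I,u}$ removes the maturities $T_n$, $n\in I$, and inserts at most $|I|$ copies of $r$. Hence
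\[
\rho(z)\le\rho(z_r^{I,u})\prod_{n\in I}e^{-\lambda(T_n-r)} .
\]
Let $k(s)=e^{-\lambda s}|K(s)|$, and let $c$ be the largest of the numbers $|b_u|$ and $|A_u|$. Then
\[
\rho(z)\,\big|\kappa_r^{I,u}(z)\,f(r,z_r^{I,u})\big|\le c\,\|f\|\prod_{n\in I}k(T_n-r).
\]
Put $\varepsilon=\|k\|_{L^2(0,T)}$. By Cauchy--Schwarz, the integral of the last product over $r\in[0,t]$ is at most $\sqrt T\varepsilon$ if $|I|=1$, and at most $\varepsilon^2$ if $|I|=2$. The number of pairs $(I,u)$ is bounded in terms of $N$ and $d$, and $\varepsilon\to0$ as $\lambda\to\infty$ by dominated convergence.
\end{proof}

From now on, the norm on $\Dcal_N$ is always taken with such a $\lambda=\lambda(N)$.

\subsection{Moments of the stopped lift}\label{sec:stopped}

Call a stopping time $\tau$ with values in $[0,\infty]$ \emph{admissible} if
\[
\sup_{0\le t\le S\le T}\E\big[|g_{t\wedge\tau}(S)|^q\big]<\infty\qquad\text{for all }q\in\N .
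\]
By H\"older's inequality, the variables $Y_{t\wedge\tau}(z)$, $(t,z)\in\Dcal_N$, are then bounded in every $L^q(\Omega)$, $q\in\N$. In particular, the stopped and the killed moments
\[
m^\tau(t,z)=\E[Y_{t\wedge\tau}(z)],\qquad h^\tau(t,z)=\E[1_{\{t<\tau\}}Y_{t}(z)]
\]
are bounded on $\Dcal_N$. The next lemma is the It\^o computation of \cite{PVP}, carried out up to $\tau$.

\begin{lemma}[Stopped moment equation]\label{lem:ito}
If $\tau$ is admissible and $N\in\N$, then $h^\tau\in\Bcal_N$ and $m^\tau=m_0+\Mcal h^\tau$ on $\Dcal_N$.
\end{lemma}

\begin{proof}
Fix $(t,z)\in\Dcal_N$. By \eqref{eq:coeff}, \eqref{eq:lift} and the product rule, on $[0,t]$ we have
\[
dY_r(z)=\sum_{(I,u)}\kappa_r^{I,u}(z)\,X_r^u\,Y_r(z^I)\,dr+\sum_{n=1}^pY_r(z^{\{n\}})\,e_{i_n}^\top K(T_n-r)\sigma(X_r)\,dW_r .
\]
We integrate up to $t\wedge\tau$ and take expectations.

Since $|\sigma(X_r)|^2=\operatorname{Tr}a(g_r(r))$ is a polynomial in $g_r(r)$, admissibility implies that $\E[1_{\{r<\tau\}}Y_r(z^{\{n\}})^2|\sigma(X_r)|^2]$ is bounded in $r$. As $K\in L^2(0,T)$, the stochastic integrals are square-integrable and have mean zero.

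For each $r$ we have $X_r^u\,Y_r(z^I)=Y_r(z_r^{I,u})$ almost surely. So the jointly measurable process $1_{\{r<\tau\}}X_r^u\,Y_r(z^I)$ is bounded in $L^1(\Omega)$ and has mean $h^\tau(r,z_r^{I,u})$. By Fubini's theorem this mean is measurable in $r$, and the $dr$-terms contribute $(\Mcal h^\tau)(t,z)$.
\end{proof}

We now show that this equation bounds the moments.

\begin{lemma}[Boundedness of the moments]\label{lem:bound}
The stopping time $\tau=\infty$ is admissible.
\end{lemma}

\begin{proof}
For $R>0$ let $\tau=\tau_R=\inf\{t\ge0:|X_t|\ge R\}$. Before $\tau$, the processes $b(X)$ and $\sigma(X)$ are bounded by a constant. Thus $g_{i,t\wedge\tau}(S)$ is the sum of a term bounded by $c_R$ and a continuous local martingale $L_t$ with $L_0=0$ and $\langle L\rangle_t\le c_R$, for a constant $c_R$ independent of $(t,S)$. Since $\exp(\pm L-\frac12\langle L\rangle)$ is a supermartingale, $\E[e^{\pm L_t}]\le e^{c_R/2}$. Hence $\tau$ is admissible.

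To get a bound free of $R$, let $N$ be even and $(t,z)\in\Dcal_N$. Put $\xi_n=e^{-\lambda T_n}g_{i_n,t\wedge\tau}(T_n)$ for $n\le p$, and $\xi_n=1$ for $p<n\le N$. Then $\E[\xi_n^N]=\rho(z')\,m^\tau(t,z')$, where the list $z'$ consists of $N$ copies of $(i_n,T_n)$ if $n\le p$, and is empty otherwise. The inequality of arithmetic and geometric means therefore gives
\[
\rho(z)\,|h^\tau(t,z)|\le\E\big[|\xi_1\cdots\xi_N|\big]\le\frac1N\sum_{n=1}^N\E[\xi_n^N]\le\|m^\tau\| .
\]
So $\|h^\tau\|\le\|m^\tau\|<\infty$, and Lemmas~\ref{lem:contraction} and~\ref{lem:ito} yield
\[
\|m^\tau\|\le\|m_0\|+\tfrac12\|m^\tau\|,\qquad\text{that is,}\qquad\|m^\tau\|\le2\|m_0\| .
\]
Evaluate this at the list of $N$ copies of $(i,S)$ and let $R\to\infty$. Since $X$ is continuous, $\tau_R\to\infty$, and by Fatou's lemma
\begin{equation}\label{eq:bound}
\E\big[g_{i,t}(S)^N\big]\le2e^{\lambda NS}\|m_0\|,\qquad0\le t\le S\le T,\quad 1\le i\le d .
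\end{equation}
As the even number $N$ was arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\in\N$ be arbitrary. By Lemma~\ref{lem:bound} we may take $\tau=\infty$ in Lemma~\ref{lem:ito}. Then $m^\tau=h^\tau=m$, so $m$ belongs to $\Bcal_N$ and solves \eqref{eq:main}. If $f\in\Bcal_N$ is any solution, then $\|f-m\|=\|\Mcal(f-m)\|\le\frac12\|f-m\|$, whence $f=m$.

For continuity, write
\[
g_t(S)=g_0(S)+\int_0^T\phi_{t,S}(r)\,dZ_r,\qquad\phi_{t,S}(r)=1_{[0,t]}(r)K(S-r).
\]
The map $(t,S)\mapsto\phi_{t,S}$ is continuous into $L^2(0,T)$, by continuity of translations in $L^2(\R)$, applied to $K1_{[0,T]}$, and dominated convergence. By Lemma~\ref{lem:bound}, $\sup_{r\le T}\E[|X_r|^2]<\infty$. So Cauchy--Schwarz and It\^o's isometry show that $\phi\mapsto\int_0^T\phi\,dZ$ is a bounded linear map from $L^2(0,T)$ to $L^2(\Omega)$. Thus $(t,S)\mapsto g_t(S)$ is continuous in $L^2(\Omega)$, and $(t,z)\mapsto Y_t(z)$ is continuous in probability. The variables $Y_t(z)$ are bounded in $L^2(\Omega)$, hence uniformly integrable, so their mean $m$ is continuous on $\Dcal_N$.
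\end{proof}

\begin{remark}
Taking $S=t$ in \eqref{eq:bound} gives, for even $N$ and $t\le T$,
\[
\E[X_{i,t}^N]\le2e^{\lambda Nt}\max\Big\{1,\sup_{s\le T}|g_0(s)|\Big\}^N .
\]
The a priori estimate \cite[Proposition 2.1]{PVP}, from which the original proof starts, is thus a by-product here. The maximal inequality of \cite[Lemma 3.1]{PVP} is not needed, because only moments at fixed times enter the argument.
\end{remark}

\begin{remark}
With the weight $e^{-\lambda t}$ of \cite[Appendix A]{PVP}, the contraction estimate involves expressions such as $e^{-\lambda(t-r)}|K(T_n-r)|$. These must be controlled uniformly in the shifts $T_n-t$, which is done there by splitting the integrals. With the weight $\rho$, each copy of $K$ is damped at its own argument, and the single number $\varepsilon$ in the proof of Lemma~\ref{lem:contraction} controls every term. This works because $|u|\le|I|$, which is exactly the degree condition \eqref{eq:coeff}.
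\end{remark}

\end{document}
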